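\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newcommand{\FF}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\stack}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
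\newenvironment{remark}{\begin{rem}\em}{\end{rem}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1}.\ }{\hfill$\Box$\par\medskip}

\title{Row completion of polynomial matrices of given degree: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amparan, Baraga\~na, Marcaida and Roca determined the eigenstructures that can be
reached by adding rows to a polynomial matrix without raising its degree. Their proof
linearizes the problem and applies Dodig's row completion theorem for matrix pencils.
We give a direct proof, over any field, which takes for granted only the Smith form
and Forney's description of minimal bases. Each new row is built twice, over the
polynomials and over the proper rational functions, and the two versions are
reconciled by Euclidean division. The argument covers pencils as well, and it shows
that one of the five conditions of the theorem follows from the other four.
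\end{abstract}

{\bf AMS:} 15A18, 15A22, 15A54, 15A83

\section{Introduction}

The solutions of a linear system of differential or difference equations with constant
coefficients are governed by the eigenstructure of a polynomial matrix: its finite and
infinite elementary divisors and its column and row minimal indices. Imposing further
equations, as a controller does, means adding rows to that matrix. This leads to the
following completion problem.

\begin{problem}\label{problem}
Given $P\in\FF[s]^{m\times n}$ of degree $d$, describe the eigenstructures of the
matrices $\stack PW$, where $W$ ranges over the matrices in $\FF[s]^{z\times n}$ of
degree at most $d$.
\end{problem}

If the degree is not bounded and only the invariant factors are considered, the answer
is the interlacing theorem of Marques de S\'a \cite{Sa79} and Thompson \cite{Th79}.
For pencils, Problem \ref{problem} is part of the challenge posed in \cite{LMZZ98}.
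Dodig solved it with implicit conditions in \cite{Do08}, made them explicit in
\cite{Do10}, and simplified them in \cite{Do13}; see also \cite[Theorem 4.3]{DoSt19}.
The final form uses the generalized majorization of Dodig and Sto\v si\'c
\cite{DoSt10}.

For arbitrary degree the solution is due to Amparan, Baraga\~na, Marcaida and Roca
\cite[Theorem 4.2]{ABMR24}. They first show that some matrix has the target
eigenstructure, and then transfer the problem to Frobenius companion forms. Both steps
rely on the pencil theorem, which carries most of the difficulty. Their extension to
completions of higher degree and to rational matrices \cite{ABMR25} relies on it too,
and we know of no earlier proof that avoids it.

Here we prove \cite[Theorem 4.2]{ABMR24} in full without using linearizations, the
Kronecker form, or any previous completion or realization theorem. All degrees
$d\geq0$ and all fields are treated at once. There are two main ideas.

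For the necessity, we consider the matrices formed by $P$ and some of the rows of $W$.
Interlacing bounds the sums of their minimal indices. Since the sum of the minimal
indices is a submodular function of the subspace, these bounds give both generalized
majorizations of the theorem. No induction on the rows is needed.

For the sufficiency, we add one row at a time. Over a principal ideal domain there is
no degree to control, and the required row is given by a formula. We use the formula
over $\FF[s]$ and over the ring of proper rational functions. The two rows can be
chosen to differ by a rational combination of the rows of $P$. Removing the polynomial
part of the coefficients of this combination gives a single row, which has the right
degree and produces the right finite and infinite structures.

Several ingredients are known, although we prove them all. Lemmas \ref{leminter} and
\ref{lempid} are elementary cases of the results of \cite{Sa79,Th79}, the second with
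some extra information recorded. Lemma \ref{lemIST} is the Index Sum Theorem
\cite{DDM14}. Lemma \ref{lemsub} is the analogue for $\FF(s)$ of an inequality for
heights of subspaces due to Schmidt \cite{Sc91} and to Struppeck and Vaaler
\cite{SV90}. The plan of advancing in single steps along chains of least common
multiples comes from \cite{Sa79,Th79,DoSt10}, and Lemma \ref{lemsteps} is due to Dodig
and Sto\v si\'c \cite{DoSt10}; Sz\'ant\'o \cite{Sz14} interprets such steps as
extensions of Kronecker modules. Monomial matrices like those of Lemma \ref{lembidiag},
and inequalities akin to those of Lemma \ref{lemnested}, occur in the work of Lin and
Lysek \cite{LL25} on vector bundles over the projective line. In that language our use
of Euclidean division is the vanishing of $H^1(\mathbb P^1,\mathcal O)$. What we
contribute is the construction in Proposition \ref{propone} and the necessity argument
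of Subsection \ref{subnec}.

Section \ref{secprelim} fixes the notation and collects basic facts on invariant
factors, minimal indices and majorization. Section \ref{secone} deals with a single
row. The theorem is stated in Section \ref{secmain}, and its two implications are
proved in Subsections \ref{subnec} and \ref{subsuf}. Section \ref{secconcl} contains
some final comments. Column completions are obtained by transposing.

\section{Preliminaries}\label{secprelim}

\subsection{Notation and invariant factors}

Throughout, $\FF$ is an arbitrary field and $d\geq0$ is a fixed integer. Empty matrices
and sequences are allowed. We write $R_0=\FF[s]$, and $R_\infty$ for the ring of proper
rational functions, whose only prime up to units is $1/s$. The subscript $\sigma$
ranges over $\{0,\infty\}$. Both rings are principal ideal domains with field of
fractions $\FF(s)$, and Euclidean division gives
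\begin{equation}\label{eqsplit}
\FF(s)=R_0+R_\infty .
\end{equation}
For a polynomial or a matrix $M$ over $\FF[s,t]$ we put $M_0=M(s,1)$ and
$M_\infty=M(1,1/s)$, so that $M_\sigma$ has its entries in $R_\sigma$. Note that
\begin{equation}\label{eqscale}
\theta_0=s^k\theta_\infty\quad\text{if $\theta\in\FF[s,t]$ is homogeneous of degree $k$.}
\end{equation}

A homogeneous polynomial is {\em monic} if it equals $t^{e+\deg\alpha}\alpha(s/t)$ with
$e\geq0$ and $\alpha\in\FF[s]$ monic. Its images in $R_0$ and $R_\infty$ are then
$\alpha$ and a unit times $s^{-e}$. Hence divisibility between such polynomials can be
tested in these two rings. A {\em chain} $\phi$ of length $r$ is a list
$\phi_1\mid\dots\mid\phi_r$ of monic homogeneous polynomials. We set
$|\phi|=\sum_{i=1}^r\deg\phi_i$, with $\phi_i=1$ for $i<1$ and $\phi_i=0$ for $i>r$.

Let $P\in\FF[s]^{m\times n}$ have degree at most $d$ and rank $r$ over $\FF(s)$. Put
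$P_0=P$ and $P_\infty=s^{-d}P$. Let $\alpha_1\mid\dots\mid\alpha_r$ and
$s^{-e_1}\mid\dots\mid s^{-e_r}$ be the invariant factors in the Smith forms of $P_0$
over $R_0$ and of $P_\infty$ over $R_\infty$. The {\em homogeneous invariant factors}
of $P$ are
$$\phi_i=t^{e_i+\deg\alpha_i}\alpha_i(s/t),\qquad 1\leq i\leq r.$$
They form the only chain $\phi$ such that, for both values of $\sigma$, the
$(\phi_i)_\sigma$ are the invariant factors of $P_\sigma$ up to units. If $\deg P=d$,
then $P_\infty$ is the reversal of $P$ evaluated at $1/s$. In that case the $e_i$ are
the partial multiplicities of $\infty$, and the definition is the one in \cite{ABMR24}.

\begin{lemma}\label{leminter}
Let $P$ and $Q$ have degree at most $d$ and homogeneous invariant factors $\phi$ and
$\gamma$. If $Q$ is obtained by adding $k$ rows to $P$, then
$\gamma_i\mid\phi_i\mid\gamma_{i+k}$ for all $i$.
\end{lemma}

\begin{proof}
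Let $\rho$ be a power of a prime of $R_\sigma$. By the Smith form, the number $\nu(P)$
of invariant factors of $P_\sigma$ not divisible by $\rho$ is the least number of
generators of the module spanned by the rows of $P_\sigma$ modulo $\rho$. Over a
principal ideal domain a submodule needs no more generators than the module, so
$\nu(P)\leq\nu(Q)\leq\nu(P)+k$. These inequalities, for all $\sigma$ and $\rho$, are
the assertion.
\end{proof}

\subsection{Minimal indices}

Bold letters denote finite sequences of integers, and $|\bg|$ is the sum of the terms
of $\bg$. ``Decreasing'' is meant in the weak sense. A {\em partition} is a decreasing
sequence of non negative integers.

Let $\cV$ be a subspace of $\FF(s)^n$. Its {\em order} $\ord\cV$ is the least possible
sum of the degrees of the vectors of a polynomial basis. A basis attaining it is
{\em minimal}. The degrees $g_1\geq\dots\geq g_k$ of a minimal basis depend only on
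$\cV$ and are its {\em minimal indices}. If $N$ has such a basis as its columns, the
Main Theorem of Forney \cite{Fo75} gives the following.
\begin{itemize}
\item[(F1)] The $k\times k$ minors of $N$ are coprime and their largest degree is
$\ord\cV$. Equivalently, $N_0=N$ and $N_\infty=N\diag(s^{-g_1},\dots,s^{-g_k})$ are
left invertible over $R_0$ and $R_\infty$, respectively.
\item[(F2)] The polynomial vectors of $\cV$ are the $N\xi$ with $\xi\in\FF[s]^k$, and
$\deg (N\xi)=\max_i(g_i+\deg\xi_i)$.
\end{itemize}

The {\em column} and {\em row minimal indices} of $P$ are the minimal indices
$\bc=(c_1,\dots,c_{n-r})$ and $\bu=(u_1,\dots,u_{m-r})$ of its right and left null
spaces $\cN_r(P)$ and $\cN_\ell(P)$. The triple $(\phi,\bc,\bu)$ is the
{\em eigenstructure} of $P$.

\begin{remark}\label{rembasic}
Two simple facts will be used repeatedly.
\begin{enumerate}
\item Adding rows that do not raise the rank leaves $\cN_r$, and so $\bc$, unchanged.
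Adding $k$ rows that raise the rank by $k$ only pads the vectors of $\cN_\ell$ with
zeros, and so leaves $\bu$ unchanged.
\item If a polynomial basis of $\cV$ has degrees at most $g_1,\dots,g_k$, and
$\sum g_i=\ord\cV$, then it is minimal and its degrees are exactly $g_1,\dots,g_k$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lemIST}
If $P$ has degree at most $d$, rank $r$ and eigenstructure $(\phi,\bc,\bu)$, then
$|\phi|+|\bc|+|\bu|=rd$.
\end{lemma}

\begin{proof}
The matrix of the $r\times r$ minors of $P$ has rank one. By the two Smith forms, it
has degree $rd-\sum e_i$ and equals $\alpha_1\cdots\alpha_r\,y\tilde y^T$, where each of
the polynomial vectors $y,\tilde y$ has coprime entries. These vectors are Pl\"ucker
coordinates of the column space and of the row space of $P$. A subspace and its
annihilator have the same Pl\"ucker coordinates up to order and signs. So (F1) gives
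$\deg y=|\bu|$ and $\deg\tilde y=|\bc|$, and it remains to compare degrees.
\end{proof}

\begin{lemma}\label{lemsub}
Any two subspaces $\cU,\cV$ of $\FF(s)^n$ satisfy
$$\ord(\cU+\cV)+\ord(\cU\cap\cV)\leq\ord\cU+\ord\cV.$$
\end{lemma}

\begin{proof}
Let $\cV^{<k}$ be the $\FF$-space of the polynomial vectors of $\cV$ of degree less than
$k$. By (F2), its dimension is $k\dim\cV-\ord\cV$ for large $k$. Now count dimensions in
$\cU^{<k}+\cV^{<k}\subseteq(\cU+\cV)^{<k}$ and
$\cU^{<k}\cap\cV^{<k}=(\cU\cap\cV)^{<k}$.
\end{proof}

\subsection{Generalized majorization}

\begin{definition}[{\cite[Definition 2]{DoSt10}}]\label{defmaj}
Let $\bff=(f_1,\dots,f_p)$ and $\bg=(g_1,\dots,g_{p+q})$ be decreasing, and let
$\ba=(a_1,\dots,a_q)$. Put $f_{p+1}=-\infty$ and
$h_j=\min\{i\geq j:f_{i-j+1}<g_i\}$ for $1\leq j\leq q$. We write
$\bg\prec'(\bff,\ba)$ if
\begin{gather}
f_i\geq g_{i+q},\qquad 1\leq i\leq p,\label{gm1}\\
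\sum_{i=1}^{h_j}g_i-\sum_{i=1}^{h_j-j}f_i\leq\sum_{i=1}^ja_i,\qquad 1\leq j\leq q,\label{gm2}\\
|\bg|=|\bff|+|\ba|.\label{gm3}
\end{gather}
\end{definition}

For $q=0$ this says that $\bg=\bff$. It is customary to ask that $\ba$ be decreasing
too. Our proofs do not need this, and in the theorem it holds automatically (Remark
\ref{remdecr}).

\begin{definition}\label{defstep}
For decreasing sequences $\bg=(g_1,\dots,g_{p+1})$ and $\bff=(f_1,\dots,f_p)$, we write
$\bg\to\bff$ if there is $h\in\{1,\dots,p+1\}$ such that $f_i\geq g_i$ for $i<h$ and
$f_i=g_{i+1}$ for $h\leq i\leq p$.
\end{definition}

\section{Completion with a single row}\label{secone}

We need two explicit constructions. The first takes care of the invariant factors.

\begin{lemma}\label{lempid}
Let $R$ be a principal ideal domain, and let $A\in R^{m\times n}$ have rank $r$ and
invariant factors $\alpha_1\mid\dots\mid\alpha_r$. Let $\beta_1,\dots,\beta_{r+1}\in R$
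satisfy $\beta_i\mid\alpha_i\mid\beta_{i+1}$ for $1\leq i\leq r$.
\begin{enumerate}
\item Suppose that $r<n$ and $\beta_{r+1}\neq0$, and put
$\theta=\beta_1\cdots\beta_{r+1}/(\alpha_1\cdots\alpha_r)$. Let $N\in R^{n\times(n-r)}$
and $E\in R^{(n-r)\times1}$ be left invertible, with $AN=0$. Then there is a row $w$ over
$R$ such that $\stack Aw$ has invariant factors $\beta_1,\dots,\beta_{r+1}$ and
$wN=\theta E^T$.
\item Suppose that $\beta_{r+1}=0$, and put
$\theta=\alpha_1\cdots\alpha_r/(\beta_1\cdots\beta_r)$. Then there are rows $w,\xi$ over
$R$ such that $\stack Aw$ has invariant factors $\beta_1,\dots,\beta_r$ and
$\theta w=\xi A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a basis $\epsilon_1,\dots,\epsilon_n$ of $R^{1\times n}$ such that
$\alpha_1\epsilon_1,\dots,\alpha_r\epsilon_r$ generate the row module of $A$. In case 1
we have $\epsilon_iN=0$ for $i\leq r$, so $\epsilon_{r+1}N,\dots,\epsilon_nN$ is a basis
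of $R^{1\times(n-r)}$. As $E^T$ belongs to some basis, we may assume that
$\epsilon_{r+1}N=E^T$. Define
$$\tau_l=\frac{\beta_1\cdots\beta_l}{\alpha_1\cdots\alpha_{l-1}}\quad(1\leq l\leq r+1),
\qquad w=\sum_{l=1}^{r+1}\tau_l\epsilon_l,$$
where the last summand is omitted in case 2. Then $\tau_1\mid\dots\mid\tau_{r+1}$ in $R$.
In case 1, $wN=\tau_{r+1}E^T=\theta E^T$. In case 2,
$\theta\tau_l=\alpha_l\prod_{l<i\leq r}(\alpha_i/\beta_i)$, so $\theta w$ lies in the row
module of $A$.

In both cases $\stack Aw$ has the invariant factors of
$$\begin{bmatrix}\diag(\alpha_1,\dots,\alpha_r)&0\\
\tau_1\ \ \cdots\ \ \tau_r&\tau_{r+1}\end{bmatrix}.$$
Up to sign, a non zero $k\times k$ minor of this matrix is either a multiple of
$\alpha_1\cdots\alpha_k$, or $\tau_l\prod_{i\in I}\alpha_i$ with $\#I=k-1$ and
$l\notin I$. The latter is a multiple of $\tau_k\alpha_1\cdots\alpha_{k-1}$ if $l\geq k$,
and of $\beta_1\cdots\beta_l\alpha_{l+1}\cdots\alpha_k$ if $l<k$. Hence the minor
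$\tau_k\alpha_1\cdots\alpha_{k-1}=\beta_1\cdots\beta_k$ divides all the others, and the
invariant factors are as stated.
\end{proof}

The second construction takes care of the minimal indices.

\begin{lemma}\label{lembidiag}
Let $\bg\to\bff$, with $\bff$ of length $p$, and put $a=|\bg|-|\bff|$. There are
$B\in\FF[s,t]^{p\times(p+1)}$ and $E\in\FF[s,t]^{(p+1)\times1}$ with $BE=0$ such that
\begin{enumerate}
\item the $(i,l)$ entry of $B$ and the $l$-th entry of $E$ are zero or homogeneous, of
degrees $f_i-g_l$ and $g_l-a$ respectively;
\item $B_\sigma$ is right invertible and $E_\sigma$ is left invertible over $R_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h$ as in Definition \ref{defstep}. Let $B$ have $t^{f_i-g_i}$ in position $(i,i)$
for $i<h$, $-s^{f_i-g_{i+1}}$ in position $(i,i+1)$ for all $i$, and zeros elsewhere. Let
$E$ have the entries
$$\mu_l=\prod_{i<l}t^{f_i-g_i}\prod_{l\leq i<h}s^{f_i-g_{i+1}}\quad(l\leq h),
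\qquad \mu_l=0\quad(l>h).$$
All exponents are non negative, and $BE=0$. The degrees are as stated because
$a=\sum_{i\leq h}g_i-\sum_{i<h}f_i$. Entry $h$ of $E_0$ and entry $1$ of $E_\infty$ equal
$1$. Deleting column $h$ of $B_0$, or column $1$ of $B_\infty$, leaves a triangular
matrix with diagonal entries $\pm1$.
\end{proof}

We now combine them.

\begin{proposition}\label{propone}
Let $P\in\FF[s]^{m\times n}$ have degree at most $d$, rank $r$ and eigenstructure
$(\phi,\bc,\bu)$. Let $\gamma$ be a chain with $\gamma_i\mid\phi_i\mid\gamma_{i+1}$ for
$1\leq i\leq r$, and let $\bd,\bv$ be decreasing sequences of integers. Assume that one
of the following holds:
\begin{enumerate}
\item $\gamma$ has length $r+1$, $\ \bv=\bu$, $\ \bc\to\bd$, and
$|\gamma|-|\phi|=|\bc|-|\bd|+d$;
\item $\gamma$ has length $r$, $\ \bd=\bc$, $\ \bv\to\bu$, and
$|\phi|-|\gamma|=|\bv|-|\bu|$.
\end{enumerate}
Then $\stack Pw$ has eigenstructure $(\gamma,\bd,\bv)$ for some polynomial row $w$ of
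degree at most $d$.
\end{proposition}

\begin{proof}
In each case we shall find rows $w_\sigma$ over $R_\sigma$ such that
$\stack{P_\sigma}{w_\sigma}$ has the invariant factors $(\gamma_i)_\sigma$ and
\begin{equation}\label{eqdiff}
w_0-s^dw_\infty=\zeta P\quad\text{for some }\zeta\in\FF(s)^{1\times m}.
\end{equation}
Given these, use (\ref{eqsplit}) to write $\zeta=\zeta_0+\zeta_\infty$ with $\zeta_\sigma$
over $R_\sigma$, and set
\begin{equation}\label{eqglue}
w=w_0-\zeta_0P=s^d(w_\infty+\zeta_\infty P_\infty),\qquad Q=\stack Pw .
\end{equation}
By the first expression $w$ is polynomial, and by the second its degree is at most $d$.
Moreover, $Q_\sigma$ arises from $\stack{P_\sigma}{w_\sigma}$ by row operations over
$R_\sigma$. So $Q$ has the homogeneous invariant factors $\gamma$. It remains to find the
$w_\sigma$ and to compute the minimal indices of $Q$.

\medskip\noindent{\em Case 1.}
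Let the columns of $N$ be a minimal basis of $\cN_r(P)$, with degrees $\bc$. Take $B,E$
from Lemma \ref{lembidiag} for $\bc\to\bd$, and put $\theta=\prod\gamma_i/\prod\phi_i$.
The $l$-th entry of $\theta E$ is zero or homogeneous of degree $c_l+d$. By (F1) and
Lemma \ref{lempid}, there are rows $w_\sigma$ giving the required invariant factors, with
$$w_\sigma N_\sigma=\theta_\sigma E_\sigma^T.$$
Multiply the equation for $\sigma=\infty$ on the right by $\diag(s^{c_l+d})$. By
(\ref{eqscale}) we get $s^dw_\infty N=\theta_0E_0^T=w_0N$. A row that annihilates $N$ lies
in the row space of $P$ over $\FF(s)$, so (\ref{eqdiff}) holds.

The matrix $Q$ has rank $r+1$, so its row minimal indices are $\bu$. Lemma \ref{lemIST},
applied to $P$ and $Q$, gives $\ord\cN_r(Q)=|\bd|$. Since $wN=\theta_0E_0^T$ and $BE=0$,
the $n-r-1$ independent columns of $NB_0^T$ form a basis of $\cN_r(Q)$. The $i$-th has
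degree at most $d_i$. By Remark \ref{rembasic}, the column minimal indices of $Q$ are
$\bd$.

\medskip\noindent{\em Case 2.}
Let the rows of $L_0$ be a minimal basis of $\cN_\ell(P)$, with degrees $\bu$, and put
$L_\infty=\diag(s^{-u_i})L_0$. Take $B,E$ from Lemma \ref{lembidiag} for $\bv\to\bu$, and
put $\theta=\prod\phi_i/\prod\gamma_i$ and $\Delta=\diag(s^{v_l})$. As
$\deg\theta=|\bv|-|\bu|$, (\ref{eqscale}) gives
\begin{equation}\label{eqDelta}
\theta_0E_0=\Delta\,\theta_\infty E_\infty,\qquad B_0\Delta=\diag(s^{u_i})B_\infty .
\end{equation}
By Lemma \ref{lempid}, there are rows $w_\sigma$ giving the required invariant factors,
and rows $\xi_\sigma$ over $R_\sigma$ with $\theta_\sigma w_\sigma=\xi_\sigma P_\sigma$.
Let $C_\sigma$ be a right inverse of $B_\sigma$ over $R_\sigma$, and put
$X_\sigma=C_\sigma L_\sigma+E_\sigma\xi_\sigma$. Then
\begin{equation}\label{eqX}
B_\sigma X_\sigma=L_\sigma,\qquad X_\sigma P_\sigma=\theta_\sigma E_\sigma w_\sigma .
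\end{equation}
From (\ref{eqDelta}) and (\ref{eqX}) we obtain
$$B_0(X_0-\Delta X_\infty)=0,\qquad
(X_0-\Delta X_\infty)P=\theta_0E_0(w_0-s^dw_\infty).$$
The non zero column $\theta_0E_0$ spans $\cN_r(B_0)$. So the first equation says that
$X_0-\Delta X_\infty=\theta_0E_0\zeta$ for a rational row $\zeta$, and the second then
gives (\ref{eqdiff}). We use this $\zeta$ in (\ref{eqglue}).

The matrix $Q$ has rank $r$, so its column minimal indices are $\bc$, and
$\ord\cN_\ell(Q)=|\bv|$ by Lemma \ref{lemIST}. Set
$$X=X_0-\theta_0E_0\zeta_0=\Delta(X_\infty+\theta_\infty E_\infty\zeta_\infty).$$
Then $\begin{bmatrix}X&-\theta_0E_0\end{bmatrix}$ is polynomial, and its $l$-th row has
degree at most $v_l$. Its $m-r+1$ rows lie in $\cN_\ell(Q)$, because $XP=\theta_0E_0w$.
They are independent: a row annihilating $E_0$ has the form $yB_0$, and $yB_0X=yL_0$
vanishes only for $y=0$. By Remark \ref{rembasic}, the row minimal indices of $Q$ are
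$\bv$.
\end{proof}

\section{Row completion with prescribed eigenstructure}\label{secmain}

The next theorem solves Problem \ref{problem}. For $\deg P=d$ it is
\cite[Theorem 4.2]{ABMR24}, with the sequences $\ba$ and $\bb$ of that paper described
through their partial sums.

\begin{theorem}\label{theomain}
Let $P\in\FF[s]^{m\times n}$ have degree at most $d$, rank $r$ and eigenstructure
$(\phi,\bc,\bu)$. Let $x,z$ be integers with $0\leq x\leq\min\{z,n-r\}$. Let $\gamma$ be
a chain of length $r+x$, and let $\bd$ and $\bv$ be partitions of lengths $n-r-x$ and
$m+z-r-x$. Denote by $\eta$ and $\bar\eta$ the numbers of positive terms of $\bu$ and
$\bv$. Put
$$S=|\bv|-|\bu|+|\gamma|,\qquad
\Lambda_k=\sum_{i=1}^{r+\min\{k,x\}}\deg\lcm(\phi_{i-k},\gamma_i)\quad(0\leq k\leq z),$$
and define $\ba=(a_1,\dots,a_x)$ and $\bb=(b_1,\dots,b_{z-x})$ by
\begin{align}
a_1+\dots+a_j&=S-\Lambda_{x-j}-jd, &&1\leq j\leq x,\label{eqa}\\
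b_1+\dots+b_j&=S-\Lambda_{x+j}, &&1\leq j\leq z-x.\label{eqb}
\end{align}
Then $\stack PW$ has eigenstructure $(\gamma,\bd,\bv)$, and in particular rank $r+x$, for
some $W\in\FF[s]^{z\times n}$ of degree at most $d$ if and only if
\begin{gather}
\gamma_i\mid\phi_i\mid\gamma_{i+z},\qquad1\leq i\leq r,\label{c1}\\
\bar\eta\geq\eta,\label{c2}\\
\bc\prec'(\bd,\ba),\label{c3}\\
\bv\prec'(\bu,\bb),\label{c4}\\
\Lambda_x\leq S,\quad\text{with equality if }x=0.\label{c5}
\end{gather}
\end{theorem}

For $0\leq k\leq z$ we denote by $\pi^k$ the chain
$$\pi^k_i=\lcm(\phi_{i-k},\gamma_i),\qquad 1\leq i\leq r+\min\{k,x\}.$$
Thus $\Lambda_k=|\pi^k|$. If (\ref{c1}) holds, then $\pi^0=\phi$ and $\pi^z=\gamma$.

\begin{remark}\label{remdecr}
Under (\ref{c5}) the sequences $\ba$ and $\bb$ are decreasing, so it makes no difference
whether Definition \ref{defmaj} requires this. Indeed, let $\rho$ be a power of an
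irreducible homogeneous polynomial, and suppose that it fails to divide exactly $\nu$
terms of $\phi$ and $\nu'$ terms of $\gamma$. Then it divides exactly
$r+\min\{k,x\}-\min\{\nu+k,\nu'\}$ terms of $\pi^k$. This number is a convex function of
$k$ on $[0,x]$ and on $[x,z]$. So is $\Lambda_k$, which is the sum of these numbers over
all $\rho$, each weighted by the degree of the irreducible polynomial. Raising the
endpoint value $\Lambda_x$ to $S$ preserves convexity, and the claim follows.
\end{remark}

\subsection{Necessity of the conditions}\label{subnec}

Both majorizations will come from the following lemma on nested subspaces.

\begin{lemma}\label{lemnested}
Let $\cU\subseteq\cV$ be subspaces of $\FF(s)^n$ with minimal indices
$\bff=(f_1,\dots,f_p)$ and $\bg=(g_1,\dots,g_{p+q})$. Let $y_1,\dots,y_q$ be a basis of
$\cV$ modulo $\cU$. For $J\subseteq\{1,\dots,q\}$, let $\cU_J$ be spanned by $\cU$ and
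the $y_l$ with $l\in J$. Suppose that $\ba=(a_1,\dots,a_q)$ satisfies
$$\ord\cU_J-\ord\cU\leq a_1+\dots+a_{\#J}$$
for every non empty $J$, with equality if $\#J=q$. Then $\bg\prec'(\bff,\ba)$.
\end{lemma}

\begin{proof}
Condition (\ref{gm3}) is the case of equality, and is trivial if $q=0$. Fix a minimal
basis of $\cV$, numbered as $\bg$, and let $\cT_h$ be spanned by its vectors of index
greater than $h$. By (F2), $\cT_h$ contains every polynomial vector of $\cV$ of degree
less than $g_h$. Applying this to a minimal basis of $\cU$, we find that
\begin{equation}\label{eqtail}
f_i<g_h\quad\text{implies}\quad\dim(\cU\cap\cT_h)\geq p-i+1\qquad(1\leq i\leq p+1).
\end{equation}
As $\dim\cT_{i+q}=p-i$, this proves (\ref{gm1}), and it does so for any pair of nested
subspaces.

Fix $j\in\{1,\dots,q\}$. The codimension of $\cU+\cT_h$ in $\cV$ is
$h-p+\dim(\cU\cap\cT_h)$. It is $0$ for $h=0$, it grows by at most one when $h$ does, and
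by (\ref{eqtail}) it is at least $j$ for $h=h_j$. So it equals $j$ for some $h$ with
$j\leq h\leq h_j$. For this $h$, choose $J$ with $\#J=j$ and $\cU_J+\cT_h=\cV$.

The spaces $\cU\cap\cT_h\subseteq\cU_J\cap\cT_h$ both have dimension $p-(h-j)$, so they
coincide. By (\ref{gm1}) for the pair $\cU\cap\cT_h\subseteq\cU$, their order is at least
$\sum_{i=h-j+1}^pf_i$. Lemma \ref{lemsub} now gives
$$\ord\cU_J\geq\ord\cV-\ord\cT_h+\ord(\cU_J\cap\cT_h)
\geq\sum_{i=1}^hg_i+\sum_{i=h-j+1}^pf_i .$$
Therefore $\sum_{i=1}^hg_i-\sum_{i=1}^{h-j}f_i\leq a_1+\dots+a_j$. For $h<i\leq h_j$, the
minimality of $h_j$ gives $f_{i-j}\geq g_{i-1}\geq g_i$. Hence the left side does not
increase when $h$ is replaced by $h_j$, and (\ref{gm2}) follows.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{theomain}]
Let $Q=\stack PW$ have eigenstructure $(\gamma,\bd,\bv)$. Lemma \ref{leminter} gives
(\ref{c1}), and Lemma \ref{lemIST} gives
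$$S=(r+x)d-|\bd|-|\bu|.$$
For $I\subseteq\{1,\dots,z\}$, let $Q_I$ consist of $P$ and the rows of $W$ indexed by
$I$, and let $\psi^I$ be its chain of homogeneous invariant factors. Put
$K=\{1,\dots,x\}$, and order the rows of $W$ so that $Q_K$ has rank $r+x$.

If $I\subseteq K$, then $Q_I$ has rank $r+\#I$ and row minimal indices $\bu$. If
$I\supseteq K$, then $Q_I$ has rank $r+x$ and column minimal indices $\bd$. By Lemma
\ref{leminter}, $\psi^I_i$ is a multiple of $\phi_{i-\#I}$ and of $\gamma_i$. So in both
cases
\begin{equation}\label{eqlower}
|\psi^I|\geq\Lambda_{\#I},\quad\text{with equality if }\#I=0\text{ or }\#I=z.
\end{equation}
Lemma \ref{lemIST} for $Q_K$ reads $|\psi^K|=S$, and (\ref{c5}) follows.

To prove (\ref{c3}), take $\cU=\cN_r(Q_K)$ and $\cV=\cN_r(P)$. The first $x$ rows of $W$
induce a basis of the dual space of $\cV/\cU$. Let $y_1,\dots,y_x\in\cV$ represent the
dual basis. Then $\cU_J=\cN_r(Q_{K\setminus J})$. For $j=\#J\geq1$, Lemma \ref{lemIST} and
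(\ref{eqlower}) give
$$\ord\cU_J-|\bd|=S-jd-|\psi^{K\setminus J}|\leq a_1+\dots+a_j,$$
with equality if $j=x$. Lemma \ref{lemnested} yields (\ref{c3}).

To prove (\ref{c4}), take $\cU=\cN_\ell(Q_K)$ and $\cV=\cN_\ell(Q)$, where left null
vectors of submatrices are padded with zeros. For $1\leq l\leq z-x$, let $y_l\in\cV$ be a
relation expressing row $x+l$ of $W$ in terms of the rows of $Q_K$. Then
$\cU_J=\cN_\ell(Q_I)$ with $I=K\cup\{x+l:l\in J\}$. For $j=\#J\geq1$ we get in the same
way
$$\ord\cU_J-|\bu|=S-|\psi^I|\leq b_1+\dots+b_j,$$
with equality if $j=z-x$. Lemma \ref{lemnested} yields (\ref{c4}).

Finally, by (F2), the number of row minimal indices equal to zero is the dimension over
$\FF$ of the space of constant left null vectors. Hence the rows of $Q_K$ and of $Q$ span
$\FF$-spaces of dimensions $r+x+\eta$ and $r+x+\bar\eta$. The first space is contained in
the second, which proves (\ref{c2}).
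\end{proof}

\subsection{Sufficiency of the conditions}\label{subsuf}

We first split a generalized majorization into single steps.

\begin{lemma}\label{lemsteps}
If $\bg\prec'(\bff,\ba)$ with $\ba=(a_1,\dots,a_q)$, there are decreasing sequences
$$\bg=\bff^q\to\dots\to\bff^1\to\bff^0=\bff
\quad\text{with}\quad|\bff^j|-|\bff^{j-1}|=a_j,\quad1\leq j\leq q.$$
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=0$ being clear. Let $q\geq1$ and $h=h_1$, so that
$f_i\geq g_i$ for $i<h$ and $f_h<g_h$. Define $\bff'$ as follows.
\begin{itemize}
\item If $a_1\geq g_h$, insert $a_1$ into $\bff$, keeping the sequence decreasing. It
takes one of the first $h$ places.
\item If $a_1<g_h$, insert $g_h$ in place $h$. Then lower $f_{h-1}$ to $g_{h-1}$, next
$f_{h-2}$ to $g_{h-2}$, and so on, one unit at a time, stopping when $g_h-a_1$ units have
been removed. There are enough units by (\ref{gm2}) for $j=1$.
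\end{itemize}
In both cases $\bff'$ is decreasing, $\bff'\to\bff$, $|\bff'|=|\bff|+a_1$, and
\begin{equation}\label{eqfprime}
f'_i\geq g_i\quad(i\leq h),\qquad f'_i=f_{i-1}\quad(i>h).
\end{equation}
It suffices to show that $\bg\prec'(\bff',(a_2,\dots,a_q))$. Conditions (\ref{gm1}) and
(\ref{gm3}) are immediate from these properties. Let $1\leq j<q$, and let $h'_j$ be the
index of Definition \ref{defmaj} for $\bff'$. The inequalities $f'_{i-j+1}<g_i$ and
$f_{i-j}<g_i$ both fail for $i<h+j$, and they coincide for $i\geq h+j$. Thus
$h'_j=h_{j+1}\geq h+j$. By (\ref{eqfprime}) and $|\bff'|=|\bff|+a_1$,
$$\sum_{i=1}^{h'_j-j}f'_i=a_1+\sum_{i=1}^{h_{j+1}-j-1}f_i .$$
So (\ref{gm2}) for $\bff'$ and $j$ is exactly (\ref{gm2}) for $\bff$ and $j+1$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{theomain}]
Assume (\ref{c1}), (\ref{c3}), (\ref{c4}) and (\ref{c5}). By the definition of the chains
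$\pi^k$,
\begin{equation}\label{eqpath}
\pi^{k+1}_i\mid\pi^k_i\mid\pi^{k+1}_{i+1},\qquad 0\leq k<z,\quad
1\leq i\leq r+\min\{k,x\}.
\end{equation}
We have $S=\Lambda_x$ if $x=0$. The same is true if $x=z$, since then (\ref{c4}) forces
$\bv=\bu$. If $0<x<z$, we redefine $\pi^x$ by multiplying its last term by
$s^{S-\Lambda_x}$. This preserves (\ref{eqpath}), where that term is required to divide
only $\pi^{x+1}_{r+x+1}=0$. In every case we now have $\pi^0=\phi$, $\pi^z=\gamma$ and
$|\pi^x|=S$, so (\ref{eqa}) and (\ref{eqb}) become
\begin{equation}\label{eqsteps}
|\pi^{x-j+1}|-|\pi^{x-j}|=a_j+d,\qquad|\pi^{x+j-1}|-|\pi^{x+j}|=b_j.
\end{equation}
Lemma \ref{lemsteps} provides sequences
$$\bc=\bd^x\to\dots\to\bd^0=\bd,\qquad\bv=\bu^{z-x}\to\dots\to\bu^0=\bu,$$
with $|\bd^j|-|\bd^{j-1}|=a_j$ and $|\bu^j|-|\bu^{j-1}|=b_j$. Consider the triples
$$(\pi^k,\bd^{x-k},\bu)\quad(0\leq k\leq x),\qquad
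(\pi^k,\bd,\bu^{k-x})\quad(x\leq k\leq z).$$
For $k=0$ this is the eigenstructure of $P$, and for $k=z$ it is $(\gamma,\bd,\bv)$. By
(\ref{eqpath}) and (\ref{eqsteps}), the passage from $k$ to $k+1$ meets the hypotheses of
Proposition \ref{propone}, in case 1 if $k<x$ and in case 2 if $k\geq x$. Applying the
proposition $z$ times produces the rows of $W$.
\end{proof}

\begin{remark}
The proof of the sufficiency did not use (\ref{c2}). That condition is therefore a
consequence of the other four.
\end{remark}

The realization theorem \cite[Theorem 3.1]{ABMR24}, first proved for infinite fields in
\cite{DDV15}, is an ingredient of the original proof. Here it is a consequence.

\begin{corollary}
Let $1\leq r\leq\min\{m,n\}$. Let $\gamma$ be a chain of length $r$, and let $\bd,\bv$ be
partitions of lengths $n-r$ and $m-r$. Some matrix in $\FF[s]^{m\times n}$ of degree $d$
has eigenstructure $(\gamma,\bd,\bv)$ if and only if $t\nmid\gamma_1$ and
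$|\gamma|+|\bd|+|\bv|=rd$.
\end{corollary}

\begin{proof}
A non zero matrix of degree at most $d$ has degree $d$ exactly when $e_1=0$. With Lemma
\ref{lemIST}, this gives the necessity. For the sufficiency, apply Theorem \ref{theomain}
to the $0\times n$ matrix, with $z=m$ and $x=r$. Then $\phi$ and $\bu$ are empty,
$\bc=(0,\dots,0)$ and $\bb=(|\bv|,0,\dots,0)$. The only condition that is not immediate is
(\ref{gm2}) in (\ref{c3}). There $h_j=n-r+j$, and the inequality reads
$\sum_{i=1}^{r-j}\deg\gamma_i\leq(r-j)d$. It holds because the degrees of the $\gamma_i$
increase and their sum is at most $rd$.
\end{proof}

\section{Conclusions}\label{secconcl}

The row completion theorem of \cite{ABMR24} has been derived from the Smith form and the
basic properties of minimal bases. The necessity comes from the submodularity of the
order, and the sufficiency from two explicit matrices and the decomposition
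$\FF(s)=R_0+R_\infty$. The results of \cite{ABMR24} on partially prescribed
eigenstructures are deduced there from this theorem by combinatorial arguments, so they
too become independent of the theory of pencils. Conversely, for $d=1$ the eigenstructure
determines the strict equivalence class, and Theorem \ref{theomain} gives back the pencil
theorem of \cite{Do13,DoSt19}. We have not considered completions by rows and columns
simultaneously.

\end{document}
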